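\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The illumination criterion for fixed points]{An elementary proof of the illumination criterion for fixed points of nonexpansive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lemmens, Lins and Nussbaum which characterizes the nonexpansive maps on a finite dimensional normed space whose fixed point set is nonempty and bounded. The criterion that finitely many displacements $f(w)-w$ illuminate the unit ball is obtained from the contraction principle, the triangle inequality and compactness, without degree theory or Brouwer's theorem. All five conditions of the theorem are treated. The one that mentions the topological degree is handled separately, by a single homotopy.
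\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional real normed space. A map $f\colon V\to V$ is \emph{nonexpansive} if $\|f(x)-f(y)\|\le\|x-y\|$ for all $x,y\in V$. Its fixed point set, $\Fix(f)$, may well be empty, and one would like to rule this out by inspecting finitely many values of $f$. Lemmens, Lins and Nussbaum \cite[Theorem 3.4]{LLN} proved that $\Fix(f)$ is nonempty and bounded exactly when finitely many of the vectors $f(w)-w$ illuminate the unit ball. Their theorem has three further equivalent conditions, which concern the degree of $\id-f$, the range of $\id-f$, and the horofunctions of $V$. It leads to a nonlinear Perron-Frobenius theorem \cite[Theorem 5.1]{LLN}, on which the eigenvector test in \cite{LinsPF} is based. Related characterizations of the surjectivity of $\id-f$ are due to Hochart \cite{Hochart} and Lins \cite{LinsSurj}.

The purpose of this note is to prove the whole theorem by simpler means. In \cite{LLN} the illuminating vectors are produced by degree theory, through three homotopies and the additivity property. The converse uses a description of the horofunctions of a proper geodesic space, a result of Beardon \cite{Beardon}, and the convexity of horofunctions together with a translation identity for them.

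We work instead with the two lemmas of Section \ref{sec:paths}. The first says that a nonexpansive map without fixed points has a path from the origin to infinity along which the displacement is never longer than it is at the origin. It replaces degree theory. The second is one application of the triangle inequality, and it replaces the structural results on horofunctions. In Section \ref{sec:main} we deduce the theorem. The degree appears there only because one of the five conditions refers to it, and it plays no part in the equivalence of the other four.

\section{Paths to infinity and horofunctions}\label{sec:paths}

From now on we exclude the trivial case $V=\{0\}$. We write $B_R$ for the closed ball of radius $R$ about the origin, and $\cl A$ and $\partial A$ for the closure and the boundary of a set $A$.

The path in the first lemma is classical, see Browder \cite{Browder}. The idea of finding a fixed point by comparing the displacement at an interior point with the displacement on a boundary is also known, see Kirk \cite{Kirk} and Kirk and Sch\"oneberg \cite{KS}. We prove the little that we need.

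\begin{lemma}\label{lem:path}
If $g\colon V\to V$ is nonexpansive and has no fixed point, then there is a continuous path $(x_t)_{0\le t<1}$ in $V$ such that $x_0=0$, $\|x_t\|\to\infty$ as $t\to1$, and
\[
x_t=tg(x_t),\qquad \|g(x_t)-x_t\|\le\|g(0)\|\qquad\text{for all }0\le t<1.
\]
\end{lemma}

\begin{proof}
Let $x_t$ be the fixed point of the strict contraction $tg$, so that $x_0=0$. From $x_t-x_s=t(g(x_t)-g(x_s))+(t-s)g(x_s)$ we get
\[
(1-t)\|x_t-x_s\|\le|t-s|\,\|g(x_s)\|,
\]
so the path is continuous. If $x_t$ stayed bounded along some sequence $t_k\to1$, then a limit point of $(x_{t_k})$ would be fixed by $g$. Hence $\|x_t\|\to\infty$. Finally, since $x_t=tg(x_t)$ and $g$ is nonexpansive,
\[
\|g(x_t)-x_t\|=\|g(x_t)\|-\|x_t\|\le\|g(0)\|.\qedhere
\]
\end{proof}

We say that a sequence $(x_k)$ \emph{escapes in the direction} $z\in\partial B_1$ if $\|x_k\|\to\infty$ and $x_k/\|x_k\|\to z$. As $\partial B_1$ is compact, every unbounded sequence has a subsequence that escapes in some direction.

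\begin{lemma}\label{lem:escape}
If $(x_k)$ escapes in the direction $z$, then for all $v,w\in V$ and $s>0$,
\[
\liminf_{k\to\infty}\big(\|x_k-w-v\|-\|x_k-w\|\big)\ge s-\|sz+v\|.
\]
\end{lemma}

\begin{proof}
The unit vectors $z_k:=(x_k-w)/\|x_k-w\|$, defined for large $k$, converge to $z$, and
\[
\|x_k-w\|+s=\|x_k-w+sz_k\|\le\|x_k-w-v\|+\|sz_k+v\|.\qedhere
\]
\end{proof}

Lemma \ref{lem:escape} is a variant of the identity $h(x+tz)=h(x)-t$ for horofunctions, which appears in the proof of \cite[Theorem 3.4]{LLN}. Its advantage is that the right-hand side is positive for some $s$ precisely when $v$ illuminates $z$, in the sense recalled in the next section.

To define horofunctions, choose a base point $b\in V$ and put
\[
\tau_b(x)(y):=\|x-y\|-\|x-b\|\qquad\text{for }x,y\in V.
\]
A \emph{horofunction} is a function that lies in the closure of $\tau_b(V)$ for the topology of uniform convergence on compact sets, but not in $\tau_b(V)$ itself. This topology is metrizable, so each horofunction is the limit of a sequence $\tau_b(x_k)$. The functions $\tau_b(x)$ are $1$-Lipschitz and vanish at $b$, so by Ascoli's theorem every sequence of them has a convergent subsequence.

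\section{Bounded fixed point sets}\label{sec:main}

A vector $v\in V$ \emph{illuminates} a point $z\in\partial B_1$ if $\|z+\lambda v\|<1$ for some $\lambda>0$. Equivalently, $\|sz+v\|<s$ for some $s>0$. A set of vectors \emph{illuminates} $B_1$ if every point of $\partial B_1$ is illuminated by one of its members.

For a bounded open set $G\subset V$ and a continuous map $g\colon\cl G\to V$ with no zero on $\partial G$, let $\deg(g,G,0)$ be the topological degree. We use three of its standard properties, see \cite[Chapter 1]{Deimling}.
\begin{enumerate}
\item[D1.] If $p\in G$, then $\deg(\id-p,G,0)=1$.
\item[D2.] If $g$ has no zero in $G$, then $\deg(g,G,0)=0$.
\item[D3.] The degree is constant along a homotopy that has no zero on $\partial G$.
\end{enumerate}

The homotopy in the next proof is taken from \cite[Proposition 3.2]{LLN}. We run it in one step, and we allow the fixed point to lie outside $G$. In this way it gives both directions of the degree criterion.

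\begin{proposition}\label{prop:degree}
Let $f\colon V\to V$ be nonexpansive, and let $G$ be a bounded open set whose boundary contains no fixed point of $f$. If $p\in\Fix(f)$, then $\deg(\id-f,G,0)$ equals $1$ when $p\in G$, and equals $0$ when $p\notin G$.
\end{proposition}

\begin{proof}
Put $f_t(x):=tf(x)+(1-t)p$. For $0\le t<1$ the map $f_t$ is a strict contraction, so $p$ is its only fixed point. Thus $\Fix(f_t)\subseteq\Fix(f)$ misses $\partial G$ for all $0\le t\le1$. By (D3) we have $\deg(\id-f,G,0)=\deg(\id-p,G,0)$, and the claim follows from (D1) and (D2).
\end{proof}

We can now prove the theorem of Lemmens, Lins and Nussbaum.

\begin{theorem}[{\cite[Theorem 3.4]{LLN}}]\label{thm:main}
For a nonexpansive map $f\colon V\to V$ on a finite dimensional normed space, these five conditions are equivalent.
\begin{enumerate}
\item The set $\Fix(f)$ is nonempty and bounded.
\item For some bounded open set $G\subset V$, the map $\id-f$ has no zero on $\partial G$ and $\deg(\id-f,G,0)=1$.
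\item For each nonzero $y\in V$, the equation $w-f(w)=\lambda y$ has a solution with $w\in V$ and $\lambda>0$.
\item Finitely many vectors $f(w_1)-w_1,\ldots,f(w_m)-w_m$ illuminate $B_1$.
\item No horofunction $h$ of $V$ satisfies $h(f(x))\le h(x)$ for all $x\in V$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that $(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(1)$, and then that $(1)\Leftrightarrow(2)$.

\smallskip
$(1)\Rightarrow(3)$. Neither condition changes when $f$ is replaced by $x\mapsto f(x+p)-p$, so we may assume that $f(0)=0$. Choose $R>0$ such that $\partial B_R$ contains no fixed point, and let $c>0$ be the minimum of $\|f(x)-x\|$ on $\partial B_R$. Given $y\neq0$, take $\lambda>0$ with $2\lambda\|y\|<c$ and put $g:=f+\lambda y$. If $g$ had no fixed point, then the path of Lemma \ref{lem:path} would meet $\partial B_R$ at some point $x$, and
\[
c\le\|f(x)-x\|\le\|g(x)-x\|+\lambda\|y\|\le\|g(0)\|+\lambda\|y\|=2\lambda\|y\|<c.
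\]
So $g$ has a fixed point $w$, that is, $w-f(w)=\lambda y$.

\smallskip
$(3)\Rightarrow(4)$. For each $z\in\partial B_1$ there are $w\in V$ and $\lambda>0$ with $f(w)-w=-\lambda z$, and this vector illuminates $z$. The points illuminated by a given vector form a relatively open subset of the compact set $\partial B_1$, so finitely many of these vectors suffice.

\smallskip
$(4)\Rightarrow(5)$. Let $h=\lim_k\tau_b(x_k)$ be a horofunction. The sequence $(x_k)$ is unbounded, since a limit point $x$ would give $h=\tau_b(x)$. Passing to a subsequence, we may assume that it escapes in a direction $z$. By (4) there are $w\in V$ and $s>0$ such that $v:=f(w)-w$ satisfies $\|sz+v\|<s$. Lemma \ref{lem:escape} now gives
\[
h(f(w))-h(w)\ge s-\|sz+v\|>0.
\]

\smallskip
$(5)\Rightarrow(1)$. Here we follow Beardon's idea \cite[Proposition 4.5]{Beardon}, as is done in \cite{LLN}. Suppose that (1) fails. Then there are $x_k\in V$ and $t_k\in[0,1]$ with
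\[
x_k=t_kf(x_k),\qquad t_k\to1,\qquad\|x_k\|\to\infty.
\]
Indeed, if $\Fix(f)$ is unbounded we take $t_k=1$, and if it is empty we use Lemma \ref{lem:path}. For every $w\in V$ we have $x_k-f(w)=t_k(f(x_k)-f(w))-(1-t_k)f(w)$, so
\begin{equation}\label{eq:closer}
\|x_k-f(w)\|-\|x_k-w\|\le(1-t_k)\|f(w)\|.
\end{equation}
Pass to a subsequence such that $(x_k)$ escapes in a direction $z$ and $\tau_b(x_k)$ converges to a function $h$. By \eqref{eq:closer}, $h(f(w))\le h(w)$ for all $w\in V$. Lemma \ref{lem:escape} with $w=sz$ and $v=-sz$ gives $h(0)-h(sz)\ge s$ for all $s>0$. Thus $h$ is unbounded below, whereas each function $\tau_b(x)$ is bounded below. Hence $h$ is a horofunction, and (5) fails.

\smallskip
$(1)\Leftrightarrow(2)$. If (1) holds, apply Proposition \ref{prop:degree} to an open ball $G$ that contains $\Fix(f)$. If (2) holds, then $\Fix(f)$ is nonempty by (D2), and it is contained in $G$ by Proposition \ref{prop:degree}.
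\end{proof}

\begin{remark}
A reader who wants only the equivalence of (1), (3) and (4) can omit horofunctions and Ascoli's theorem as well as the degree. If (1) fails and $z$ is the direction found above, then \eqref{eq:closer} and Lemma \ref{lem:escape} give $\|sz+f(w)-w\|\ge s$ for all $w\in V$ and $s>0$. So no vector $f(w)-w$ illuminates $z$, and (4) fails. These three conditions are the only ones needed to derive the nonlinear Perron-Frobenius theorem \cite[Theorem 5.1]{LLN}, which therefore requires neither degree theory nor horofunctions.
\end{remark}

\end{document}
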